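\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{quest}[thm]{Question}
\numberwithin{equation}{section}
\newcommand{\G}{\mathbb G}
\newcommand{\hG}{\widehat{\mathbb G}}
\newcommand{\CS}{\mathcal S}
\newcommand{\CL}{\mathcal L}
\newcommand{\CD}{\mathcal D}
\newcommand{\CV}{\mathcal V}
\newcommand{\CW}{\mathcal W}
\newcommand{\CB}{\mathcal B}
\newcommand{\CI}{\mathcal I}
\newcommand{\CE}{\mathcal E}
\newcommand{\hJ}{\hat J}
\newcommand{\ot}{\otimes}
\newcommand{\id}{\mathrm{id}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\ti}{\tilde}

\begin{document}

\title[Property $(FH)$ for quantum groups]{Property $(FH)$, character amenability and affine actions for locally compact quantum groups}
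\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen, Lau and Ng characterized property $(T)$ and compactness of a second countable locally compact group by the cohomology of $C_c(G)$ and by fixed point properties. We extend their cohomological characterizations to every $\sigma$-compact locally compact quantum group $\G$, using an algebra $\CS(\G)$ of rapidly decreasing elements. Property $(T)$ is equivalent to the completely bounded form of property $(FH)$ for $\CS(\G)$, and compactness is equivalent to the amenability of $\CS(\G)$ at the trivial character. For semi-regular $\G$ we also prove the Delorme--Guichardet theorem with no restriction on the cocycles: $\G$ has property $(T)$ if and only if every closed, densely defined $1$-cocycle is a coboundary.
\end{abstract}
\maketitle

\section{Introduction}

By the Delorme--Guichardet theorem, a $\sigma$-compact locally compact group $G$ has property $(T)$ exactly when each of its continuous isometric affine actions on a Hilbert space has a fixed point \cite[Theorem 2.12.4]{BHV}. For second countable $G$, Chen, Lau and Ng \cite[Theorem 1.1]{CLN} expressed this as a property, called $(FH)$, of the locally convex $^*$-algebra $C_c(G)$ with its trivial character $\varepsilon$. They also proved that $C_c(G)$ is $\varepsilon$-amenable exactly when $G$ is compact. They asked for a Delorme--Guichardet theorem for locally compact quantum groups, and for an algebra that can replace $C_c(G)$ there \cite[Questions 6.1 and 6.2]{CLN}.

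For discrete quantum groups such a theorem is due to Kyed \cite{Kyed}. Beyond the discrete case, Daws, Skalski and Viselter \cite{DSV} described property $(T)$ by positive definite functions, and Skalski and Viselter \cite{SV1} described it, for second countable quantum groups, by convolution semigroups and Dirichlet forms. In \cite{SV2} they went from semigroups to cocycles, on domains that depend on the semigroup. Delorme's half of the theorem needs the opposite passage. This is difficult because a cocycle need not have any symmetry under the antipode or the scaling group, and its domain is not known in advance to contain a dense $^*$-algebra.

Let $\G$ be a locally compact quantum group that is \emph{$\sigma$-compact}, meaning that $C_0(\G)$ is $\sigma$-unital. In Section 3 we define a dense locally convex $^*$-algebra $\CS(\G)\subseteq L^1(\G)$, which involves no choices. Let $\ti\CS^0(\G)$ be the kernel of $\varepsilon$ in its unitalization. A \emph{measurable $1$-cocycle} for a unitary representation $U$ on $K$ is a closed, densely defined operator $c:L^2(\G)\to L^2(\G)\ot K$, affiliated with $L^\infty(\G)$, such that
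\begin{equation}\label{eq:coc}
(\Delta\ot\id)(c)(\xi\ot\psi)=(c_{13}+U_{13}c_{23})(\xi\ot\psi)\qquad(\xi,\psi\in D(c)).
\end{equation}
It is part of the condition that the left side is defined. We call $c$ a \emph{coboundary} if $c=(U-1)(1\ot\kappa)$ for some $\kappa\in K$.

\begin{thm}\label{thm:main}
Let $\G$ be a $\sigma$-compact locally compact quantum group.

\smallskip\noindent
(a) Conditions (T1)--(T3) below are equivalent. If $\G$ is semi-regular, they are also equivalent to (T4).
\begin{itemize}
\item[(T1)] $\G$ has property $(T)$.
\item[(T2)] $(\CS(\G),\varepsilon)$ has property $(FH)$ in the completely bounded sense: for each continuous non-degenerate $^*$-representation $\pi$, every completely bounded $(\pi,\varepsilon)$-derivation is inner.
\item[(T3)] The first completely bounded left Hochschild cohomology of $\ti\CS^0(\G)$ vanishes for every unitary representation of $\G$.
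\item[(T4)] Every measurable $1$-cocycle of $\G$ is a coboundary.
\end{itemize}

\smallskip\noindent
(b) Conditions (C1)--(C4) below are equivalent.
\begin{itemize}
\item[(C1)] $\G$ is compact.
\item[(C2)] $\CS(\G)$ is $\varepsilon$-amenable.
\item[(C3)] The first left Hochschild cohomology of $\ti\CS^0(\G)$ vanishes for every dual Banach left $\CS(\G)$-module.
\item[(C4)] Every action of the convolution semigroup of states in $\CS(\G)$ by continuous affine maps of a Banach space has a fixed point.
\end{itemize}
\end{thm}

For second countable groups, complete boundedness is automatic and (T2) concerns the same cocycles as in \cite{CLN} (Example \ref{eg:group}). For discrete quantum groups, the equivalence of (T1) and (T4) is Kyed's theorem. The remaining part of \cite[Theorem 1.1]{CLN} describes amenability through $L^1(G)$, and its quantum analogue is already covered by \cite[Theorem 4.1]{Lau}. The assumption of $\sigma$-compactness cannot be dropped from (a) or from (b) (Remark \ref{rem:sharp}).

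Kac algebras, compact and discrete quantum groups, their Drinfeld doubles and the quantum $E(2)$ group are all semi-regular, but not every quantum group is \cite{BSV}. Without semi-regularity we obtain (T4) only under a condition on the domain of the cocycle (Theorem \ref{thm:DG}).

The proof has two main ingredients. The first is a bootstrap argument, inspired by the Gleason--Yamabe lemmas (see \cite{Tao}), which gives a common dense domain for a large class of unbounded operators. Applied to a cocycle and its conjugate, it supplies the missing $^*$-algebra. The second is that property $(T)$ forces unimodularity, so that $L^\infty(\hG)$ carries a trace. After a bounded perturbation, a cocycle becomes a derivation with respect to this trace, and tracial Dirichlet forms then take the place of Schoenberg's theorem.

\section{Notations}

Inner products are linear in the second variable. A vector is also viewed as an operator on $\mathbb C$, and $\omega_{\xi,\eta}=\langle\eta,\cdot\,\xi\rangle$. Square brackets denote closed linear spans.

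We follow \cite{KV1,KV2,VD}, where the facts recalled here can be found. Throughout, $\G$ is $\sigma$-compact. The algebra $M=L^\infty(\G)$ acts on $H=L^2(\G)$, and $\Lambda,J,\nabla$ belong to the left Haar weight $\varphi$. Dual objects carry a hat. The left and right multiplicative unitaries $W$ and $V=(\hJ\ot\hJ)\Sigma W^*\Sigma(\hJ\ot\hJ)$ satisfy $\Delta(x)=W^*(1\ot x)W=V(x\ot1)V^*$. The unitary antipode is $R(x)=\hJ x^*\hJ$. The operators $J$ and $\hJ$ commute up to a scalar, and $M'\cup\hat M$ generates $B(H)$.

We identify $\omega\in L^1(\G)$ with $(\omega\ot\id)(W)\in C_0(\hG)$. Thus $L^1(\G)$ consists of the operators
$$\lambda_{\xi,\eta}:=(\eta^*\ot1)W(\xi\ot1)\qquad(\xi,\eta\in H).$$
Its norm is $\|\cdot\|_1$, its trivial character is $\varepsilon(\omega)=\omega(1)$, and $L^1_\sharp(\G)=L^1(\G)\cap L^1(\G)^*$. The unitaries $P^{it}$ implement both scaling groups $\tau$ and $\hat\tau$, and commute with $J$, $\hJ$ and $\nabla$. Whenever the right sides are defined,
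\begin{equation}\label{eq:basic}
\hat\tau_t(\lambda_{\xi,\eta})=\lambda_{P^{it}\xi,P^{it}\eta},\qquad
\lambda_{\xi,\eta}^*=\lambda_{\hJ P^{1/2}\xi,\hJ P^{-1/2}\eta}.
\end{equation}
Moreover,
\begin{equation}\label{eq:GNS}
\hat\Lambda(\lambda_{\xi,J\Lambda(b)})=Jb^*J\xi\qquad(b\in\mathfrak n_\varphi).
\end{equation}
We put $\gamma_n(t)=\sqrt{n/\pi}\,e^{-nt^2}$, $g_n=\int\gamma_n(t)P^{it}dt$ and $g=g_1$.

Define $r_{\psi,\eta}\in B(H)$ by $r_{\psi,\eta}\xi=\lambda_{\xi,\eta}\psi$, and let $\mathcal C$ be the closed span of these operators. One calls $\G$ \emph{semi-regular} if $\mathcal C$ contains the compact operators. By \eqref{eq:GNS}, $r_{\hJ\hat\Lambda(y),J\Lambda(b)}=\hJ y\hJ Jb^*J$. This gives the known formulas (cf.\ \cite{BSV})
\begin{equation}\label{eq:C}
\mathcal C=[\hJ C_0(\hG)\hJ\; JC_0(\G)J],\qquad \hJ\mathcal C\hJ=[C_0(\hG)\,JC_0(\G)J].
\end{equation}

A unitary representation is a unitary $U\in M\bar\ot B(K)$ with $(\Delta\ot\id)(U)=U_{13}U_{23}$. We write $\pi(\omega)=(\omega\ot\id)(U)$. Every non-degenerate $^*$-representation of $L^1_\sharp(\G)$ is of this form \cite{Kus}. For $y\in\hat M$ we put $\iota(y)=U(y\ot1)U^*$. As $\iota(\omega)=(\omega\ot\id)(W_{12}U_{13})$, the map $\iota$ takes values in $\hat M\bar\ot B(K)$.

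A \emph{$(\pi,\varepsilon)$-derivation} is a linear map with $\theta(xy)=\pi(x)\theta(y)+\theta(x)\varepsilon(y)$. It is \emph{inner} if $\theta(y)=\pi(y)\kappa-\varepsilon(y)\kappa$ for some $\kappa$. As in \cite{CLN}, a locally convex algebra is \emph{$\varepsilon$-amenable} if all continuous derivations of this type into duals of continuous Banach right modules are inner.

We use two known consequences of property $(T)$. First, $\G$ is unimodular \cite[Theorem 6.1]{DDS}; see \cite{BK} for the second countable case. Second, a net of states of $C_0^u(\hG)$ that converges weak$^*$ to the counit converges in norm \cite[Theorem 6.1]{DSV}.

\section{Rapidly decreasing elements of $L^1(\G)$}

For a self-adjoint operator $w\ge1$, let $H_w=D(w^{1/2})$ and $\|\xi\|_w=\|w^{1/2}\xi\|$. The following is a quantum version of the weakly subadditive weights of Pytlik \cite{Pyt}.

\begin{defn}
A \emph{gauge} is a self-adjoint operator $w\geq 1$ affiliated with $M$ such that
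\begin{itemize}
\item[(G1)] $\|\xi\ot\psi\|_{\Delta(w)}\le C(\|\xi\|_w\|\psi\|+\|\xi\|\|\psi\|_w)$ for some $C$ and all $\xi,\psi\in H_w$;
\item[(G2)] $H_w$ is invariant under $P^{it}$, $\nabla^{it}$ and $\hJ\nabla^{it}\hJ$ for all $t\in\mathbb R$.
\end{itemize}
\end{defn}

Let $w$ be a gauge. Then $R(w)=\hJ w\hJ$ is a gauge, $M'$ acts on $H_w$, and $\|\lambda_{\xi,\eta}\psi\|_w\le\|\eta\|\|\xi\ot\psi\|_{\Delta(w)}$. By the closed graph theorem and Baire's theorem, the groups in (G2) are locally bounded on $H_w$. So they are strongly continuous there and grow at most exponentially. In particular, each $P^zg_n$ is bounded on $H_w$.

We use the quadratic $K$-functional $|\xi|_r=\|w^{1/2}(r+w)^{-1/2}\xi\|$, $r>0$. By the spectral theorem, for $0<s<1$,
\begin{equation}\label{eq:K}
|\xi|_r^2=\min_{\xi'}\big(\|\xi-\xi'\|^2+r^{-1}\|\xi'\|_w^2\big),\qquad
\|\xi\|_{w^s}^2=\frac{\sin\pi s}{\pi}\int_0^\infty|\xi|_r^2\,r^{s-1}dr.
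\end{equation}
The minimum is attained at $\xi_r=r(r+w)^{-1}\xi$. As $r\to\infty$, the seminorms $|\cdot|_r$ decrease to $0$ uniformly on compact sets, and $\|\xi\|_{w,r}:=r^{1/2}|\xi|_r$ increases to $\|\xi\|_w\in[0,\infty]$.

\begin{lem}\label{lem:gauge}
(a) If $w$ is a gauge and $0<s<1$, then $w^s$ is a gauge.

\noindent(b) There is a gauge $w$ with $w^{-1}\in C_0(\G)$.
\end{lem}
\begin{proof}
(a) Approximating $\xi\ot\psi$ by $\xi_r\ot\psi_r$ in \eqref{eq:K} for $\Delta(w)$ gives
$$|\xi\ot\psi|_r\le(C+1)(|\xi|_r\|\psi\|+\|\xi\||\psi|_r).$$
Integration gives (G1), and interpolation gives (G2).

(b) Let $a\in C_0(\G)$ be a strictly positive contraction. Consider $e_n=f_n(a)$, where $f_n:[0,1]\to[0,1]$ is continuous, vanishes near $0$ and equals $1$ on $[1/n,1]$. The map $\Delta$ is non-degenerate, and the groups in (G2) act continuously on $C_0(\G)$. So we can choose the $f_n$ inductively with
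$$\|(1-\Delta(e_{n+1}))(e_n\ot e_n)\|\le2^{-n},\qquad\|(1-e_{n+1})Xe_n\|\le2^{-n}$$
for all unitaries $X$ in (G2) with $|t|\le1$. Put $w=1+\sum_n(1-e_n)^2$. Then $w^{-1}\in C_0(\G)$. For unit vectors $\xi,\psi$,
\begin{align*}
\|(1-\Delta(e_{n+1}))(\xi\ot\psi)\|&\le\|(1-e_n)\xi\|+\|(1-e_n)\psi\|+2^{-n},\\
\|(1-e_{n+1})X\xi\|&\le\|(1-e_n)\xi\|+2^{-n}.
\end{align*}
Taking $\ell^2$-norms in $n$ gives (G1) and (G2).
\end{proof}

\begin{defn}
For a family $\CV$ of gauges, put
$$\CD_\CV=\bigcap_{v\in\CV}H_v,\qquad\CL_\CV=\{\lambda_{\xi,\eta}:\xi\in\CD_\CV,\ \eta\in H\},\qquad\CS_\CV=\CL_\CV\cap\CL_\CV^*,$$
and $p_v(y)=\inf\{\|\xi\|_v\|\eta\|:y=\lambda_{\xi,\eta}\}$. Let $\CW=\{w^s:w\text{ a gauge},\ 0<s<1\}$. We define $\CS(\G)=\CS_\CW$, with the topology given by $y\mapsto p_v(y)$ and $y\mapsto p_v(y^*)$, $v\in\CW$.
\end{defn}

Since $M$ is in standard form, $\omega\in\CL_\CV$ if and only if $|\omega(x)|^2\le\rho(x^*x)$ on $M$ for some $\rho\in M_*^+$ with $\rho(v)<\infty$ for all $v\in\CV$. Hence $\CL_\CV$ is an algebra by (G1), and it is stable under Gaussian averages over the groups in (G2). If $R(\CV)=\CV$, then $\hJ\CD_\CV=\CD_\CV$, and \eqref{eq:basic} shows that
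\begin{equation}\label{eq:approx}
\lambda_{g_n\xi,g_n\eta}\in\CS_\CV,\qquad p_v(\lambda_{g_n\xi,g_n\eta}-\lambda_{\xi,\eta})\to0\qquad(\xi\in\CD_\CV,\ \eta\in H,\ v\in\CV).
\end{equation}

The number $p_v(\omega)$ is the norm of the unique $\omega'\in M_*$ with $\omega=\omega'(\cdot\,v^{-1/2})$. As $(r+v)^{1/2}=f\cdot(r^{1/2}+v^{1/2})$ for a contraction $f\in M$, we have $p_{r+v}\le r^{1/2}\|\cdot\|_1+p_v$. Taking $r^{1/2}=p_v(y)/\|y\|_1$, we can write $y=\lambda_{\xi,\eta}$ with $\|\eta\|=1$, $\|\xi\|\le2\|y\|_1$ and $\|\xi\|_v\le2p_v(y)$. So (G1) gives
\begin{equation}\label{eq:leib}
p_v(xy)\le4C\big(p_v(x)\|y\|_1+\|x\|_1p_v(y)\big).
\end{equation}
Thus $\CS(\G)$ is a locally convex $^*$-algebra. The main task of this section is to show that it is dense.

Fix a strictly positive $a\in C_0(\G)$ with $R(a)=a$. The operator $k=g\,JaJ\,g$ is positive and injective, commutes with $\hJ$, and is bounded on $H_w$ for every gauge $w$. Put
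$$\Phi_\eta(\xi,\psi)=k\lambda_{\xi,\eta}\psi=kr_{\psi,\eta}\xi.$$

\begin{lem}\label{lem:cpt}
The operators $kr_{\psi,\eta}$ and $ky$, $y\in C_0(\hG)$, are compact. So $\Phi_\eta$ is compact in each of its two variables.
\end{lem}
\begin{proof}
Analytic continuation in \eqref{eq:basic} gives the manageability relation of \cite{Wor},
$$P^{-1/2}\lambda_{\xi,\eta}\psi=\lambda_{\hJ\xi,\hJ\eta}^*P^{-1/2}\psi=((\hJ\xi)^*\ot1)W^*(\hJ\eta\ot P^{-1/2}\psi)\qquad(\psi\in D(P^{-1/2})).$$
The right side is a Hilbert--Schmidt operator in $\xi$. By approximation, $f(P)\mathcal C$ consists of compact operators for every $f\in C_0(0,\infty)$. This proves the first claim. By \eqref{eq:C}, conjugating by $\hJ$ and taking adjoints shows that each $JaJ\,y\,f(P)$ is compact. Finally, $gy$ lies in the closed span of the products $y_1f(P)$, $y_1\in C_0(\hG)$, because $P^{it}$ implements a continuous action on $C_0(\hG)$.
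\end{proof}

Let $A_1=1,A_2,\dots$ list the semigroup generated by $k$ and the $P^{it}$, $t\in\mathbb Q$. We call a gauge $v$ \emph{tame} if for every $i$, every compact $\Omega\subseteq H$ and every $\epsilon>0$ there is $C$ such that
\begin{equation}\label{eq:tame}
\|A_i\Phi_\eta(\xi,\psi)\|_v\le\epsilon(\|\xi\|_v+\|\psi\|_v)+C\qquad(\eta\in\Omega;\ \xi,\psi\in\Omega\cap H_v).
\end{equation}

\begin{lem}\label{lem:tame}
(a) Every element of $\CW$ is tame.

\noindent(b) If $v$ is tame, then \eqref{eq:tame} holds for the norms $\|\cdot\|_{v,r}$, $r\ge1$, and all $\xi,\psi,\eta\in\Omega$, with $C$ independent of $r$.
\end{lem}
\begin{proof}
Let $w$ be a gauge, $F=A_i\Phi_\eta$, $\alpha=\xi-\xi_r$ and $\beta=\psi-\psi_r$. Then
$$F(\xi,\psi)=F(\xi_r,\psi_r)+F(\alpha,\psi)+F(\xi,\beta)-F(\alpha,\beta),$$
with $\|\alpha\|\le|\xi|_r$ and $\|\beta\|\le|\psi|_r$. By Lemma \ref{lem:cpt}, the vectors $F(\chi,\psi)$ and $F(\xi,\chi)$ with $\|\chi\|\le1$ and $\xi,\psi,\eta\in\Omega$ lie in a compact set. So there are numbers $\delta_r\to0$ such that, for $L\ge1$ and $\xi,\psi,\eta\in\Omega$,
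\begin{equation}\label{eq:split}
|F(\xi,\psi)|_{Lr}\le(Lr)^{-1/2}\|F(\xi_r,\psi_r)\|_w+\delta_r(|\xi|_r+|\psi|_r).
\end{equation}

(a) By (G1), $\|F(\xi_r,\psi_r)\|_w\le C_1r^{1/2}(|\xi|_r+|\psi|_r)$. For large $r$ we have $\delta_r\le L^{-1/2}$. Integrating \eqref{eq:split} as in \eqref{eq:K} gives
$$\|F(\xi,\psi)\|_{w^s}\le(C_1+1)L^{(s-1)/2}(\|\xi\|_{w^s}+\|\psi\|_{w^s})+C_L.$$
Now take $L$ large.

(b) Take $w=v$ and $L=1$, and multiply \eqref{eq:split} by $r^{1/2}$. The vectors $\xi_r$ with $\xi\in\Omega$ and $r\ge1$ lie in a compact set, and $\|\xi_r\|_v\le\|\xi\|_{v,r}$. So \eqref{eq:tame} gives the claim for large $r$. The remaining values of $r$ are absorbed in $C$.
\end{proof}

\begin{thm}\label{thm:dense}
If $\CV$ is a family of tame gauges with $R(\CV)=\CV$, then $\CD_\CV$ is dense in $H$. In particular, $\CS(\G)$ is dense in $L^1(\G)$.
\end{thm}
\begin{proof}
\emph{Step 1: one non-zero vector suffices.} Let $0\ne\zeta\in\CD_\CV$ and $x=\lambda_{g\zeta,g\eta}\in\CS_\CV$. Write $x^*x=\lambda_{\zeta',\eta'}$ with $\zeta'\in\CD_\CV$. If $\Phi_{\eta'}(\zeta',\psi)=\mu\psi$ with $\mu\ne0$, then Lemma \ref{lem:tame}(b) with $\epsilon<|\mu|$ bounds $\|\psi\|_{v,r}$ uniformly in $r$. So $\psi\in\CD_\CV$. This applies to $\psi=kx^*\chi$ for each eigenvector $\chi$ of the compact positive operator $xkx^*$ with non-zero eigenvalue. Hence $kx^*H\subseteq\overline{\CD_\CV}$. As $\eta$ varies, the operators $xk$ have trivial common kernel, so $\CD_\CV$ is dense.

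From now on we assume that $\CD_\CV=\{0\}$ and derive a contradiction.

\emph{Step 2: a compact set of eigenvectors.} Choose $\xi_0,\eta_0$ with $\lambda_{\xi_0,\eta_0}=x^*x$ for some non-zero $x\in L^1_\sharp(\G)$. Then $\Phi_{\eta_0}(\xi_0,\cdot)$ has an eigenvector with non-zero eigenvalue. Choose a separable closed subspace $H_0$ containing it and $\xi_0,\eta_0$, invariant under $k$, $\hJ$ and all $P^{it}$, with $W(H_0\ot H_0)\subseteq H_0\ot H_0$. We work in $H_0$, and fix a compact total set $\Xi\subseteq H_0$ containing $\eta_0$.

Isolated eigenvalues of compact operators persist under small perturbations. So there are $b,d_0>0$ with $d_0\|k\|\|\eta_0\|<b$ such that $\Phi_{\eta_0}(\xi,\cdot)$ has an eigenvalue of modulus at least $b$ whenever $\|\xi-\xi_0\|\le d_0$. For $0<d\le d_0$, let $X_d$ be the set of pairs $(\xi,e)$ with
$$\|\xi-\xi_0\|\le d,\qquad\|e\|=1,\qquad\Phi_{\eta_0}(\xi,e)=\mu e\ \text{ for some }|\mu|\ge b.$$
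This set is compact for the weak topology in $\xi$ and the norm topology in $e$. Indeed, suppose that $\xi_n\to\xi$ and $e_n\to e$ weakly, and write
$$\mu_ne_n=\Phi_{\eta_0}(\xi_n,e)+\Phi_{\eta_0}(\xi_0,e_n-e)+\Phi_{\eta_0}(\xi_n-\xi_0,e_n-e).$$
The first two terms converge in norm by Lemma \ref{lem:cpt}. Pairing with $e_n-e$ gives $b\|e_n-e\|^2\le d_0\|k\|\|\eta_0\|\|e_n-e\|^2+o(1)$. So $e_n\to e$ in norm and $(\xi,e)\in X_d$. By Lemma \ref{lem:cpt} again, $(\eta,\xi,e)\mapsto\Phi_\eta(e,\xi)$ is norm continuous on $\Xi\times X_d$.

\emph{Step 3: scales.} Let $\Omega_1$ be a compact set containing $\Xi$ and all $e$ and $\Phi_\eta(e,\xi)$, for $(\xi,e)\in X_{d_0}$ and $\eta\in\Xi$. Let $\Omega_{n+1}$ be a compact set containing $\hJ\xi$, $z\xi+z'\psi$ and $A_i\Phi_\eta(\xi,\psi)$ whenever $\xi,\psi\in\Omega_n$, $\eta\in\Xi$ and $i,|z|,|z'|\le n$.

By Lemma \ref{lem:tame}(b), there are numbers $t_n(v)=t_n(R(v))>0$ such that every $N=t_n(v)\|\cdot\|_{v,r}$, with $v\in\CV$ and $r\geq1$, satisfies
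\begin{equation}\label{eq:N}
N(A_i\Phi_\eta(\xi,\psi))\le\tfrac1n\big(N(\xi)+N(\psi)+1\big)\qquad(i\le n;\ \eta\in\Xi;\ \xi,\psi\in\Omega_n).
\end{equation}
By assumption, the supremum of these continuous seminorms is infinite at each non-zero vector. By compactness, a maximum $N_n$ of finitely many of them satisfies $N_n(e)\ge n$ for all $(\xi,e)\in X_{d_0}$. We may arrange that $N_n\circ\hJ=N_n$, and \eqref{eq:N} holds for $N_n$. Put
$$L_n(d)=\min_{(\xi,e)\in X_d}\Big(N_n(e)+\max_{\eta\in\Xi}N_n(\Phi_\eta(e,\xi))\Big)\ \ge n.$$
Take all limits, and the symbols $O$ and $o$, along a fixed free ultrafilter. Let $D_d$ be the space of limits of sequences $(\psi_n)$ that lie in a single $\Omega_j$ and satisfy $N_n(\psi_n)=O(L_n(d))$. Define $D_d^0\subseteq D_d$ in the same way with $o(L_n(d))$. If $(\xi_d,e_d)\in X_d$ is a limit of minimizers, then $e_d$ and all $\Phi_\eta(e_d,\xi_d)$, $\eta\in\Xi$, lie in $D_d$.

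Let $Y_d$ be the closed span of the vectors $A_i\Phi_\eta(\xi,\psi)$, with $\xi,\psi\in D_d$ and $\eta\in\Xi$, and of their images under $\hJ$. Let $q_d$ be the projection of $H_0$ onto $Y_d$. By \eqref{eq:N}, $Y_d\subseteq\overline{D_d^0}$. The projection $q_d$ commutes with $\hJ$, with $P^{it}$ and with the injective operator $k$. Hence
$$\lambda_{\xi,\eta}\psi\in Y_d\qquad(\xi,\psi\in\overline{D_d};\ \eta\in H_0).$$
In particular, $Y_d\ne\{0\}$. By \eqref{eq:basic}, $q_d$ commutes with $\lambda_{\xi,\eta}$ for $\xi\in Y_d$ and $\eta\in H_0$. So if $0\ne\xi\in Y_d$ and $\lambda_{\xi,\eta}\psi\in Y_d$ for all $\eta\in\Xi$, then $W(\xi\ot(1-q_d)\psi)=0$, that is, $\psi\in Y_d$. This shows first that $Y_d=\overline{D_d}=\overline{D_d^0}$, and then that $\xi_d\in Y_d$. Therefore $\|(1-q_d)\xi_0\|\le d$.

Suppose that this inequality is strict. Then there is a sequence $(\xi_n)$ in some $\Omega_j$ with $N_n(\xi_n)=o(L_n(d))$ and, along the ultrafilter, $\|\xi_n-\xi_0\|\le d$. Choose $e_n$ with $(\xi_n,e_n)\in X_d$. By \eqref{eq:N}, $bN_n(e_n)\le\frac1n(N_n(\xi_n)+N_n(e_n)+1)$, so $N_n(e_n)=o(L_n(d))$. By \eqref{eq:N} again, $\max_\eta N_n(\Phi_\eta(e_n,\xi_n))=o(L_n(d))$. This contradicts the definition of $L_n(d)$. Thus
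\begin{equation}\label{eq:chain}
\|(1-q_d)\xi_0\|=d\qquad(0<d\le d_0).
\end{equation}

\emph{Step 4: the chain $(q_d)$ cannot be continuous.} As $L_n(d)$ decreases in $d$, so does $q_d$. The compact operators $\Phi_\eta(e_{d_0},\cdot)$, $\eta\in\Xi$, commute with every $q_d$ and have trivial common kernel. So an injective positive compact operator commutes with every $q_d$. Decomposing along its eigenspaces, we see that $d\mapsto\|(1-q_d)\xi_0\|^2$ is a sum of increasing step functions. Such a sum is continuous only if it is constant, which contradicts \eqref{eq:chain}.
\end{proof}

It follows that $\CW$ is upward directed. Indeed, for gauges $w_1,w_2$ and $s<s'<1$, the form sum $w$ of $w_1^{s'}$ and $w_2^{s'}$ is densely defined. So it is a gauge, and $w^{s/s'}\ge w_i^s$.

\begin{prop}\label{prop:rep}
The continuous non-degenerate $^*$-representations of $\CS(\G)$ are exactly those given by unitary representations of $\G$.
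\end{prop}
\begin{proof}
Unitary representations are contractive for $\|\cdot\|_1$. Conversely, let $\pi$ be a continuous $^*$-representation. By \eqref{eq:leib}, $\limsup_n p_v(y^{2^n})^{2^{-n}}\le\|y\|_1$. Hence $\|\pi(y)\|^2\le\|y^*y\|_1\le\|y^*\|_1\|y\|_1$. It remains to see that $\CS(\G)$ is dense in $L^1_\sharp(\G)$. Put $y_{[n]}=\int\gamma_n(t)\hat\tau_t(y)dt$. By \eqref{eq:basic},
$$(\lambda_{\xi,\eta})_{[n]}^*=\int\gamma_n(t-i/2)\,\hat\tau_t(\lambda_{\hJ\xi,\hJ\eta})\,dt.$$
So $y\mapsto y_{[n]}$ is continuous from $L^1(\G)$ to $L^1_\sharp(\G)$ and maps $\CL_\CW$ into $\CS(\G)$. Since $y_{[n]}\to y$ for $y\in L^1_\sharp(\G)$, Theorem \ref{thm:dense} finishes the proof.
\end{proof}

\begin{eg}\label{eg:group}\rm
For a second countable group $G$, a gauge is a measurable function $w\ge1$ with $w(st)\le C(w(s)+w(t))$ almost everywhere. Gauges are locally bounded, by Steinhaus' argument, and their powers are gauges. So $\CS(G)=\bigcap_wL^1(G,w)$, and $C_c(G)$ embeds in it continuously and densely. If $b$ is a continuous $1$-cocycle for a unitary representation, then $1+\|b\|$ is a gauge. By \cite[Section 3]{CLN}, the two algebras therefore have the same continuous derivations with coefficients in unitary representations. These derivations are completely bounded in the sense defined below.
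\end{eg}

\section{Topological $1$-cocycles of $\CS(\G)$}

Let $U$ be a unitary representation on $K$, and let $\CV$ be a family of gauges with $\CD_\CV$ dense. The completely bounded maps from $L^1(\G)$ to the column Hilbert space $K$ are the slices of the elements of $M\bar\ot B(\mathbb C,K)$. This explains the following definition.

\begin{defn}
A map $\theta$ from $\CL_\CV$ or $\CS_\CV$ to $K$ is \emph{completely bounded} if
$$\theta(\lambda_{\xi,\eta})=(\eta^*\ot1)c\xi,\qquad c=c_0v^{1/2}|_{\CD_\CV},$$
for some $v\in\CV$ and $c_0\in M\bar\ot B(\mathbb C,K)$. If this formula defines a $(\pi,\varepsilon)$-derivation on $\CL_\CV$, we call $c$ a \emph{$\CV$-cocycle}.
\end{defn}

By \eqref{eq:approx} and \eqref{eq:leib}, completely bounded derivations of $\CS(\G)$ are the same as $\CW$-cocycles. The derivation rule says that \eqref{eq:coc} holds on $\CD_\CV$, with $(\Delta\ot\id)(c)=(\Delta\ot\id)(c_0)\Delta(v)^{1/2}$. We do not assume that $c$ is closable.

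Let $c$ be a $\CV$-cocycle or a measurable $1$-cocycle. Let $\xi,\psi\in D(c)$ and $\eta,\chi\in H$, and put
$$y=\lambda_{\xi,\eta},\qquad y'=(1\ot\chi^*)V^*(1\ot\psi)=\hJ\lambda_{\hJ\psi,\hJ\chi}\hJ.$$
Apply $W_{12}$ or $V_{12}^*$ to \eqref{eq:coc} and slice. This shows that $y$ and $y'$ preserve $D(c)$, and that
\begin{align}
cy\psi&=\iota(y)c\psi+\partial(y)\psi,&\partial(y)\psi&:=(r_{\psi,\eta}\ot1)c\xi,\label{eq:L1}\\
cy'\xi&=(y'\ot1)c\xi+\partial'(y')\xi,&\partial'(y')\xi&:=(1\ot\chi^*\ot1)V_{12}^*U_{13}(\xi\ot c\psi).\label{eq:L2}
\end{align}
Here $\|\partial(y)\|\le\|\eta\|\|c\xi\|$ and $\|\partial'(y')\|\le\|\chi\|\|c\psi\|$. The operator $\partial(y)$ is a column over $\hat M$. Its entry in the direction $\kappa\in K$ is $\lambda_{c_\kappa\xi,\eta}$, where $c_\kappa=(1\ot\kappa^*)c$. By \eqref{eq:L1}, $\partial(xy)=\iota(x)\partial(y)+\partial(x)y$.

\emph{In the rest of this section $\G$ is unimodular.} Let $\delta$ and $\hat\delta$ be the modular elements. In general one has (see \cite{KV2,VD})
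$$\hat\nabla^{it}=P^{it}J\delta^{it}J,\quad\nabla^{it}=P^{it}\hJ\hat\delta^{it}\hJ,\quad P^{-2it}=\delta^{it}(J\delta^{it}J)\hat\delta^{it}(\hJ\hat\delta^{it}\hJ).$$
Put $h=\hat\delta^{-1/2}$, $u_t=h^{it}$ and $u_t'=\hJ u_t\hJ=m^{it}$, where $m=\hJ h^{-1}\hJ$. Since $\delta=1$,
$$P^{it}=\hat\nabla^{it}=u_tu_t',\qquad\nabla^{it}=u_tu'_{-t}.$$
So $u_t$ and $u_t'$ normalize $M$, and (G2) says that they preserve $H_w$. From $\hat\Delta(u_t)=u_t\ot u_t$ and \eqref{eq:basic} we get
$$u_t\lambda_{\xi,\eta}=\lambda_{u_t\xi,u_t\eta},\qquad\lambda_{\xi,\eta}u_t=\lambda_{u'_{-t}\xi,u'_{-t}\eta}.$$
Thus the $u_t$ are unitary multipliers of $L^1_\sharp(\G)$. There is then a continuous unitary group $(\pi_t)$ on $K$ with $\pi(u_syu_t)=\pi_s\pi(y)\pi_t$. Equivalently,
\begin{equation}\label{eq:U}
(u_t\ot\pi_t)U=U(u_t\ot1),\qquad(u_t'\ot1)U=U(u_t'\ot\pi_t).
\end{equation}

\begin{lem}\label{lem:z}
For each $\CV$-cocycle $c$ there is a continuous $1$-cocycle $z:\mathbb R\to K$ for $(\pi_t)$ such that
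$$(u_t^*\ot1)cu_t=(1\ot\pi_t)c+1\ot z_t,\qquad(u_t'\ot1)cu'_{-t}=c+U(1\ot z_t).$$
\end{lem}
\begin{proof}
For $x,y\in\CL_\CV$, expanding $\theta(xu_t\cdot y)=\theta(x\cdot u_ty)$ gives
$$\pi(x)\big(\theta(u_ty)-\pi_t\theta(y)\big)=\big(\theta(xu_t)-\theta(x)\big)\varepsilon(y).$$
Fix $y_0$ with $\varepsilon(y_0)=1$, and put $z_t=\theta(u_ty_0)-\pi_t\theta(y_0)$. This is continuous in $t$, and $\theta(xu_t)=\theta(x)+\pi(x)z_t$. As $\pi$ is non-degenerate, also $\theta(u_ty)=\pi_t\theta(y)+\varepsilon(y)z_t$. These are the two formulas, and the last one gives $z_{t+s}=z_t+\pi_tz_s$.
\end{proof}

Call a pair $(x,\ti x)\in B(H)\times B(H\ot K)$ \emph{Lipschitz} if $x$ preserves $D(c)$ and $cx-\ti xc$ is bounded. Lipschitz pairs form an algebra. It contains $(y,\iota(y))$ and $(y',y'\ot1)$ for $y,y'$ as above, and $(x,x\ot1)$ for $x\in M'$. By Lemma \ref{lem:z} it contains $(P^{it},P^{it}\ot\pi_t)$, with a bound that grows at most linearly in $t$. So it contains $(k,\ti k)$, where
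$$\ti k=\ti g(JaJ\ot1)\ti g,\qquad\ti g=\int\gamma_1(t)P^{it}\ot\pi_t\,dt.$$
The operator $\ti k$ is positive and injective.

\begin{lem}\label{lem:closable}
Every $\CW$-cocycle is closable.
\end{lem}
\begin{proof}
For $y\in\CS(\G)$, put $T=ky^*yk$, $\ti T=\ti k\iota(y^*y)\ti k$ and $B=cT-\ti Tc$. Then $B$ is bounded and $T$ is compact. For $\epsilon>0$, let $q$ and $Q$ be the spectral projections of $T$ and $\ti T$ for $[\epsilon,\infty)$. By Lemma \ref{lem:scale}, $qH\subseteq\CD_\CW$, and $\epsilon^{-n}cT^n\xi\to0$ for $\xi\in(1-q)\CD_\CW$. From $cT^n=\ti T^nc+\sum_{j<n}\ti T^{n-1-j}BT^j$ we get, for such $\xi$,
$$Qc\xi=-\sum_{j\ge0}\ti T^{-1-j}QBT^j\xi.$$
Since $\|T(1-q)\|<\epsilon$ and $q$ has finite rank, $Qc$ is bounded. So the range of $Q$ lies in $D(c^*)$. A vector orthogonal to $D(c^*)$ is therefore killed by $\iota(y)\ti k$ for all $y\in\CS(\G)$, and hence is zero.
\end{proof}

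The next proposition is the analogue of Delorme's argument. We pass from a derivation to a Dirichlet form as in \cite{DL,CS}. The use of invariant Dirichlet forms to detect property $(T)$ comes from \cite{SV1}. We need two known theorems.

\begin{itemize}
\item[(F1)] \cite{DL}: Let $\tr$ be a normal faithful semifinite trace on a von Neumann algebra $N$. Let $\CE=\|Z^{1/2}\cdot\|^2$ be a closed densely defined form on $L^2(N,\tr)$ with $\CE(\xi^*)=\CE(\xi)$. Suppose that its matrix amplifications satisfy $\CE_n(f(\xi))\le\CE_n(\xi)$ for all self-adjoint $\xi$ and all $1$-Lipschitz $f:\mathbb R\to\mathbb R$ with $f(0)=0$. Then $e^{-tZ}$ agrees on $N\cap L^2$ with a point-weak$^*$ continuous semigroup of normal, $\tr$-symmetric, completely positive contractions of $N$.
\item[(F2)] \cite{Daws}: If $\Psi$ is a normal completely positive map on $\hat M$ with $\hat\Delta\Psi=(\Psi\ot\id)\hat\Delta$, then its predual map is left convolution by some $\mu\in C_0^u(\hG)^*_+$. In this case $(\id\ot\Psi)(W)=W(\phi\ot1)$, where $\phi$ is the slice by $\mu$ of the universal representation of $\G$.
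\end{itemize}

\begin{prop}\label{prop:Del}
Suppose that $\G$ has property $(T)$ and $R(\CV)=\CV$. Then every closable $\CV$-cocycle $c$ is the restriction of a coboundary.
\end{prop}
\begin{proof}
Add to $c$ the coboundary of $\int\gamma_1(s)z_s\,ds$. This replaces $z_t$ by $\int\gamma_1(s)(z_{t+s}-z_s)ds$, so we may assume that $z$ is entire. Put
$$c^\flat=c+U(1\ot z_{-i/2}).$$
This operator is closable and commutes with $M'$. It satisfies \eqref{eq:L1} with the same $\partial$. By Lemma \ref{lem:bdd}, it suffices to show that $c^\flat$ is bounded on a dense subspace.

\emph{Step 1: the trace.} The modular group of $\hat\varphi$ is $\mathrm{Ad}\,h^{it}$, so $\tr=\hat\varphi(h^{-1}\,\cdot\,)$ is a trace on $\hat M$. Its GNS map is $\Gamma(y)=\hat\Lambda(yh^{-1/2})$, and its modular conjugation is $\hJ$. If $\hat\Lambda(y)\in D(m^{1/2})$, then $y\in\mathfrak n_\tr$ and $\Gamma(y)=m^{1/2}\hat\Lambda(y)$.

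Consider the maps $\rho=(\id\ot\omega_{\alpha,\beta})\hat\Delta$, where $\alpha$ and $\beta$ have compact spectrum for $\log h$. The right Haar weight of $\hG$ has GNS map $\Gamma_r(y)=\Gamma(yh^{-1/2})$. The unitary $\hat V\in M'\bar\ot\hat M$ satisfies $\Gamma_r\circ(\id\ot\omega)\hat\Delta=(\id\ot\omega)(\hat V)\Gamma_r$. Since $h$ is group-like,
$$\Gamma(\rho(y))=x_\rho\Gamma(y)\quad(y\in\mathfrak n_\tr),\qquad\text{where }x_\rho=(\id\ot\omega_{h^{-1/2}\alpha,\beta})(\hat V).$$
The $x_\rho$ span a weak$^*$ dense subspace of $M'$.

\emph{Step 2: a $^*$-algebra on which $c^\flat$ is a derivation.} Applying $\Gamma$ and $\hat\Lambda$ to columns entrywise, put
$$\CI=\{y\in\CL_\CV\cap\mathfrak n_\tr:\ \Gamma(y)\in\CD_\CV,\ \Gamma(\partial(y))=c^\flat\Gamma(y)\}.$$
By \eqref{eq:L1}, $\CI$ is a left ideal of $\CL_\CV$. We have $\rho(\lambda_{\xi,\eta})=\lambda_{\xi,x^*\eta}$ with $x=(\id\ot\omega_{\alpha,\beta})(W)$. So $\rho$ preserves $\CL_\CV$ and commutes with $\partial$ entrywise, whence $\rho(\CI)\subseteq\CI$. Therefore $\CB=\CI\cap\CI^*$ is a $^*$-algebra that is invariant under all $\rho$.

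Let $\xi\in\CD_\CV$ and $b\in\mathfrak n_\varphi$ be Gaussian averages over the groups $P^{it}$ and $\nabla^{it}$, which act on $b$ by conjugation. The elements $y=\lambda_{\xi,J\Lambda(b)}$ obtained in this way lie in $\CS_\CV$ and are dense in $L^1(\G)$. By \eqref{eq:GNS}, $\zeta:=\hat\Lambda(y)=Jb^*J\xi$ and $\hat\Lambda(\partial(y))=c\zeta$. The map $t\mapsto m^{it}\zeta$ is entire with values in each $H_v$, $v\in\CV$. By Lemma \ref{lem:z},
$$(m^{it}\ot1)c\zeta=\big(c+U(1\ot z_t)\big)m^{it}\zeta.$$
Continuing to $t=-i/2$ gives $\Gamma(\partial(y))=c^\flat\Gamma(y)$. So $y\in\CI$, and $\CB$ contains $y_1^*y_2$ for all such $y_1,y_2$. Hence $\CB$ is weak$^*$ dense in $\hat M$. The closure of $\Gamma(\CB)$ is invariant under $\hat M$ and $M'$, so it is all of $H$.

\emph{Step 3: the Dirichlet form.} Let $\CE=\|Z^{1/2}\cdot\|^2$ be the closure of the form
$$\zeta\mapsto\|c^\flat\zeta\|^2+\|c^\flat\hJ\zeta\|^2\qquad(\zeta\in\Gamma(\CB)).$$
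The map $\mathsf d=c^\flat\Gamma=\Gamma\partial$ satisfies $\mathsf d(xy)=\iota(x)\mathsf d(y)+(\hJ y^*\hJ\ot1)\mathsf d(x)$. So it is a derivation from $\CB$ into a Hilbert $\hat M$-bimodule, and the same holds for its amplifications.

Let $y\in M_n(\CB)$ be self-adjoint, and let $f$ be a real polynomial with $f(0)=0$. Then $\mathsf d(f(y))=f^{[1]}(y_l,y_r)\mathsf d(y)$, where $f^{[1]}(s,t)=(f(s)-f(t))/(s-t)$ and $y_l,y_r$ are the commuting left and right actions of $y$. As $\CE_n=2\|\mathsf d(\cdot)\|^2$ on self-adjoint elements,
$$\CE_n(f(y))\le\sup_{|t|\le\|y\|}|f'(t)|^2\;\CE_n(y).$$
The form $\CE_n$ is lower semicontinuous, and Lipschitz functional calculus is continuous on the self-adjoint part of $L^2$. Approximating first $f$ and then $y$, we obtain the hypothesis of (F1). Let $(\Psi_t)$ be the resulting semigroup on $\hat M$.

\emph{Step 4: use of property $(T)$.} The closed graph of $\zeta\mapsto(c^\flat\zeta,\overline{c^\flat\hJ\zeta})$, $\zeta\in\Gamma(\CB)$, is invariant under the $x_\rho$. Here $M'$ acts by the normal representation $x\mapsto x\oplus(x\ot1)\oplus\overline{\hJ x\hJ\ot1}$. So the graph is invariant under $M'$, and $e^{-tZ}\in M$. Hence $\Psi_t$ commutes with every $\rho$, which means that $\hat\Delta\Psi_t=(\Psi_t\ot\id)\hat\Delta$.

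Let $\mu_t$ and $\phi_t$ be given by (F2). Then $\|\mu_t\|\le1$, and $\phi_t\to1$ weak$^*$ as $t\to0$. So $\mu_t$ tends weak$^*$ to the counit, and by property $(T)$ it does so in norm. Thus $\|\Psi_t-\id\|\to0$. By symmetry and interpolation, $\|e^{-tZ}-1\|\to0$. Therefore $Z$ is bounded, and $c^\flat$ is bounded on $\Gamma(\CB)$.
\end{proof}

\section{Property $(FH)$ and character amenability}

The map $y\mapsto y-\varepsilon(y)1$ identifies $\CS(\G)$ with $\ti\CS^0(\G)$ as a locally convex space, and we transport complete boundedness along it. The derivation rule can be rewritten as
$$\theta\big(xy-\varepsilon(x)y-\varepsilon(y)x\big)=(\pi(x)-\varepsilon(x))\theta(y).$$
So, as in \cite{CLN}, derivations correspond to left module maps on $\ti\CS^0(\G)$, and inner derivations to the module maps given by a vector. Hence (T2)$\Leftrightarrow$(T3) and (C2)$\Leftrightarrow$(C3).

\begin{thm}\label{thm:FH}
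Conditions (T1) and (T2) are equivalent.
\end{thm}
\begin{proof}
(T1)$\Rightarrow$(T2). The quantum group is unimodular, so Proposition \ref{prop:rep}, Lemma \ref{lem:closable} and Proposition \ref{prop:Del} apply.

(T2)$\Rightarrow$(T1). We follow Guichardet. Suppose that $U$ has almost invariant vectors but no non-zero invariant vector. By Lemma \ref{lem:gauge} there is $v\in\CW$ with $v^{-1}\in C_0(\G)$. Almost invariant unit vectors satisfy $\|(U-1)(x\ot\kappa_i)\|\to0$ for each $x\in C_0(\G)$ \cite{DFSW}. So we can choose unit vectors $\kappa_n$ with $\|(U-1)(v^{-1/2}\ot\kappa_n)\|\le2^{-n}$. The column
\begin{equation}\label{eq:Gui}
c=\big((U-1)(1\ot\kappa_n)\big)_{n\ge1},
\end{equation}
on its maximal domain, is a measurable $1$-cocycle for $\bigoplus_nU$. As $cv^{-1/2}$ is bounded, it restricts to a $\CW$-cocycle. If that were the coboundary of a vector $(\kappa_n')$, then each $\kappa_n-\kappa_n'$ would be invariant, and hence zero. This is impossible, since $\sum\|\kappa_n'\|^2<\infty$.
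\end{proof}

\begin{thm}\label{thm:cpt}
Conditions (C1), (C2) and (C4) are equivalent.
\end{thm}
\begin{proof}
(C1)$\Rightarrow$(C2), (C4). Choose $y\in\CS(\G)$ with $\varepsilon(y)=1$. By the Peter--Weyl theorem $y^*y$ is a compact operator, and it fixes $\Lambda(1)$. By Lemma \ref{lem:scale}, $\Lambda(1)\in\CD_\CW$. So the Haar state $\varphi$ lies in $\CS(\G)$. It satisfies $x\varphi=\varepsilon(x)\varphi$ for all $x$. Hence each derivation satisfies $\theta(x)=\varepsilon(x)\theta(\varphi)-x\cdot\theta(\varphi)$. Likewise, $\varphi\cdot0$ is a fixed point of each action in (C4).

For the converses, it suffices to find a non-zero $\mu\in C_0(\G)^*$ with $\omega*\mu=\omega(1)\mu$ for all $\omega\in L^1(\G)$. Indeed, a unit vector $\psi$ in the range of $(\mu\ot\id)(W)$ then satisfies $1=(\id\ot\omega_{\psi,\psi})(W)\in C_0(\G)$.

(C4)$\Rightarrow$(C1). The states in $\CS(\G)$ are dense among the normal states. They act by convolution on the affine hyperplane $\{\mu\in L^1(\G):\mu(1)=1\}$, and a fixed point is a functional as required.

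(C2)$\Rightarrow$(C1). Take $v\in\CW$ with $v^{-1}\in C_0(\G)$. Let $B$ be the completion of $\CS(\G)$ for $p_v$, and let $B_0=\ker\varepsilon\subseteq B$. We construct an invariant mean as in \cite{Lau}. Fix $y_0\in\CS(\G)$ with $\varepsilon(y_0)=1$. The continuous derivation $y\mapsto yy_0-\varepsilon(y)y_0$ into $B_0^{**}$ is inner. So there is $\mathsf m\in B^{**}$ with $\mathsf m(\varepsilon)=1$ and $y\cdot\mathsf m=\varepsilon(y)\mathsf m$ for all $y$.

Each $x\in M$ defines an element of $B^*$ of norm at most $\|xv^{-1/2}\|$, and $x=1$ gives $\varepsilon$. For an approximate identity $(e_n)$ of $C_0(\G)$ we get $|\mathsf m(1-e_n)|\le\|\mathsf m\|\|(1-e_n)v^{-1/2}\|\to0$. So $\mu=\mathsf m|_{C_0(\G)}$ is non-zero and invariant.
\end{proof}

\begin{rem}\label{rem:sharp}\rm
Let $G=F^{\mathbb N}$ with the discrete topology, where $F$ is a non-trivial finite perfect group. It is infinite and locally finite, so it is amenable and fails (T1) and (C1). De Cornulier \cite{Cor} proved that all its isometric actions have bounded orbits, so (T4) holds. For a gauge $w$, the function $C+\log w$ is subadditive for large $C$, and hence bounded. Thus $\CS(G)=\ell^1(G)$, and (T2) and (C2) hold.
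\end{rem}

\section{Fixed points of affine actions}

Let $c$ be a measurable $1$-cocycle. The normal states $\omega$ with $\omega(c^*c)<\infty$ form a semigroup under convolution. It acts on $K$ by the affine contractions $\kappa\mapsto\pi(\omega)\kappa+(\omega\ot\id)(c)$, and this action has a fixed point exactly when $c$ is a coboundary.

The operator $1+c^*c$ satisfies (G1), by \eqref{eq:coc}. To apply Proposition \ref{prop:Del} we still need (G2) and the density of $D(c)\cap\hJ D(c)$. The next two lemmas deal with these points.

\begin{lem}\label{lem:restrict}
If $\G$ is unimodular and semi-regular, then every measurable $1$-cocycle $c$ has a restriction $c'$ that is a measurable $1$-cocycle and for which $1+c'^*c'$ is a gauge.
\end{lem}
\begin{proof}
Put $c_s=(u_s^*\ot\pi_s^*)cu_s$. Let $\mathcal R$ be the algebra generated by $M'$ and the operators $y'$ in \eqref{eq:L2}. By \eqref{eq:C}, its norm closure contains the compact operators. Each $c_s$ commutes with $M'$. Each $c_s$ also satisfies \eqref{eq:L2} with the same $\partial'(y')$, by \eqref{eq:U} and because $V$ commutes with $u_s\ot1$. So Lemma \ref{lem:rankone} applies, and
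$$D'=\Big\{\psi\in\bigcap_sD(c_s):\ (c_s-c)\psi\in\psi\ot K\text{ for all }s\Big\}$$
is a dense $\mathcal R$-invariant subspace, closed in the graph norm. It is invariant under $u_t$, since $(c_s-c)u_t=(u_t\ot\pi_t)(c_{s+t}-c_t)$. For $\xi,\psi\in D'$, the vector $V^*(\xi\ot\psi)$ lies in $D(c_{13})$, and its slices along the second leg lie in $D'$. Hence $c|_{D'}$ satisfies \eqref{eq:coc}. We replace $c$ by this restriction.

Now repeat the argument with the operators $c_t=U^*(u'_{-t}\ot1)cu_t'$ and the algebra generated by $M'$ and the operators $y$ in \eqref{eq:L1}. Its closure contains the compact operators by \eqref{eq:C}. Since $u_t'\in\hat M'$, we have $c_ty\supseteq(y\ot1)c_t+U^*\partial(y)$ for all $t$. So
$$D''=\big\{\psi:\ u_t'\psi\in D(c)\text{ and }(u'_{-t}\ot1)cu_t'\psi-c\psi\in U(\psi\ot K)\text{ for all }t\big\}$$
is a dense subspace, and $c'=c|_{D''}$ is a measurable $1$-cocycle; this time one slices $W(\xi\ot\psi)$. By \eqref{eq:U}, $D''$ is invariant under $u_t'$. After the first step, $cu_s=(u_s\ot\pi_s)(c+1\ot\kappa_s)$ for some $\kappa_s\in K$. With \eqref{eq:U}, this shows that $D''$ is invariant under $u_s$. So (G2) holds.
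\end{proof}

\begin{lem}\label{lem:end}
Let $\G$ be unimodular, and let $c$ be a measurable $1$-cocycle such that $v=1+c^*c$ is a gauge. Then $v$ and $R(v)$ are tame.
\end{lem}
\begin{proof}
We regard $c$ as a $\{v\}$-cocycle. For $j\ge0$, let $q_j$ and $\ti q_j$ be the spectral projections of $|c|$ and $|c^*|$ for $[2^j,2^{j+1})$. Put $E_n=\sum_{j\ge n}\ti q_j$. Call $(x,\ti x)$ \emph{H\"older} if there are Lipschitz pairs $(x_j,\ti x_j)$ with
$$\|x-x_j\|+\|\ti x-\ti x_j\|=O(2^{-j/2}),\qquad\|cx_j-\ti x_jc\|=O(2^{j/2}).$$
H\"older pairs form an algebra. As $v^{1/2}\in\CW$, each $\xi\in\CD_\CW$ lies in $D(|c|^{1/2})$. So $\xi_j=1_{[0,2^j)}(|c|)\xi$ satisfies $\|\xi-\xi_j\|=O(2^{-j/2})$ and $\|c\xi_j\|=O(2^{j/2})$. By \eqref{eq:L1} and \eqref{eq:L2}, the pairs
$$(y,\iota(y))\quad\text{and}\quad(\hJ y\hJ,\hJ y\hJ\ot1)\qquad(y\in\CS(\G))$$
are H\"older. Their adjoints are H\"older too, because $\CS(\G)$ is a $^*$-algebra.

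Let $(x,\ti x)$ be one of these pairs. Let $A$ be one of the $A_i$, and let $\ti A$ be the corresponding product of $\ti k$ and the $P^{it}\ot\pi_t$. Then $X=Akx$ is compact by Lemma \ref{lem:cpt}. Put $\ti X=\ti A\ti k\ti x$. The pair $(T,\ti T)=(XX^*,\ti X\ti X^*)$ is H\"older. Let $(T_j,\ti T_j)$ approximate it, and put $B_j=cT_j-\ti T_jc$. Then
$$\ti q_i\ti T_jcq_j=cq_iT_jq_j-\ti q_iB_jq_j.$$
The operator $c$ maps $q_jH$ onto the range of $\ti q_j$, with inverse of norm at most $2^{-j}$. Hence
$$\|\ti q_i\ti T\ti q_j\|\le2^{i+1-j}\|Tq_j\|+C2^{-j/2}\qquad(i\le j).$$
Now $\ti T$ is self-adjoint, and $\|Tq_j\|\to0$ because $T$ is compact. So Schur's test gives $\|E_n\ti X\|^2=\|E_n\ti TE_n\|\to0$. By Theorem \ref{thm:dense} and \eqref{eq:C}, it follows that
$$\|E_n\ti A\ti k\,\iota(\lambda_{\xi,\eta})\|+\|E_n\ti A\ti k(r_{\psi,\eta}\ot1)\|\to0,$$
uniformly for $\xi,\psi,\eta$ in a compact set $\Omega$. By \eqref{eq:L1}, for $\eta\in\Omega$ and $\xi,\psi\in\Omega\cap H_v$,
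$$cA\Phi_\eta(\xi,\psi)=\ti A\ti k\big(\iota(\lambda_{\xi,\eta})c\psi+(r_{\psi,\eta}\ot1)c\xi\big)+O(1).$$
Apply $E_n$ with $n$ large, and use $\|(1-E_n)c\|\le2^n$ for the remaining part. This gives \eqref{eq:tame}.

Finally, let $j_K$ be a conjugation on $K$. Since $R$ reverses $\Delta$, the operator $\bar c=(\hJ\ot j_K)U^*c\hJ$ is a measurable $1$-cocycle for $(\hJ\ot j_K)U^*(\hJ\ot j_K)$. As $1+\bar c^*\bar c=R(v)$, the gauge $R(v)$ is tame as well.
\end{proof}

\begin{thm}\label{thm:DG}
The quantum group $\G$ has property $(T)$ if and only if every measurable $1$-cocycle whose domain contains $H_w$ for some gauge $w$ is a coboundary. If $\G$ is semi-regular, the condition on the domain can be omitted.
\end{thm}
\begin{proof}
If property $(T)$ fails, then \eqref{eq:Gui} satisfies the condition on the domain and is not a coboundary.

Suppose that $\G$ has property $(T)$, so that it is unimodular, and let $c$ be a measurable $1$-cocycle. As $c$ is closed, it suffices to show that it agrees with a coboundary on a dense subspace. If $D(c)\supseteq H_w$, replace $c$ by the closure of $c|_{H_w}$. This still satisfies \eqref{eq:coc}, and by Lemma \ref{lem:z} its domain is invariant under $u_t$ and $u_t'$. If $\G$ is semi-regular, use Lemma \ref{lem:restrict} instead. In both cases we may assume that $v=1+c^*c$ is a gauge.

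Put $\CV=\{v,R(v)\}$. By Lemma \ref{lem:end} and Theorem \ref{thm:dense}, $\CD_\CV$ is dense. The restriction of $c$ to $\CD_\CV$ is a closable $\CV$-cocycle, and Proposition \ref{prop:Del} applies.
\end{proof}

This completes the proof of Theorem \ref{thm:main}.

\section{Open questions}

Semi-regularity was used only in Lemma \ref{lem:restrict}.

\begin{quest}
Does (T1) imply (T4) for quantum groups that are not semi-regular?
\end{quest}

Property $(FH)$ is defined in \cite{CLN} with all continuous derivations. In that form it implies property $(T)$, by Theorem \ref{thm:FH}. Our proof of the converse uses complete boundedness.

\begin{quest}
If $\G$ has property $(T)$, is every continuous $(\pi,\varepsilon)$-derivation of $\CS(\G)$ into a Hilbert space inner?
\end{quest}

\appendix
\section{Some auxiliary facts}

The three lemmas below use standard arguments. We prove them in the form needed above.

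\begin{lem}\label{lem:scale}
Let $T$ be a positive compact operator on $H$ that is bounded on $H_v$ for all $v\in\CW$. Let $\epsilon>0$ and $q=1_{[\epsilon,\infty)}(T)$. Then $qH\subseteq\CD_\CW$, and $T(1-q)$ has spectral radius less than $\epsilon$ on each $H_v$, $v\in\CW$.
\end{lem}
\begin{proof}
Let $v=w^s$, $s<s'<1$ and $e_r=1_{[1,r]}(w)$. The operators $(1-e_r)T$ tend to zero in norm on $H$ and are uniformly bounded on $H_{w^{s'}}$. By interpolation they tend to zero in norm on $H_v$. As $e_rT$ is compact on $H_v$, so is $T$.

Choose $\epsilon'\in(\|T(1-q)\|,\epsilon)$ such that the circle of radius $\epsilon'$ misses the spectrum of $T$ on $H_v$. The Riesz idempotent on $H_v$ for this circle is the restriction of $1-q$. This gives the bound on the spectral radius. It also shows that $qH_v\subseteq H_v$. Being dense in the finite-dimensional space $qH$, the space $qH_v$ equals $qH$.
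\end{proof}

\begin{lem}\label{lem:rankone}
Let $\mathcal R\subseteq B(H)$ be an algebra whose norm closure contains the compact operators. Let $c_t:H\to H\ot K$, $t\in\mathbb R$, be closed and densely defined. Suppose that for each $x\in\mathcal R$ there is a bounded $B_x$ with $c_tx\supseteq(x\ot1)c_t+B_x$ for all $t$. Then
$$D=\Big\{\psi\in\bigcap_tD(c_t):\ (c_t-c_0)\psi\in\psi\ot K\text{ for all }t\Big\}$$
is a dense $\mathcal R$-invariant subspace, closed in the graph norm of $c_0$. Moreover, there are $\kappa_t\in K$ with $c_t=c_0+1\ot\kappa_t$ on $D$.
\end{lem}
\begin{proof}
Take $x\in\mathcal R$ so close to a rank one projection that its spectrum lies in small discs around $0$ and $1$, and its Riesz idempotent $e$ at $1$ has rank one. Let $\xi$ span $eH$. The matrix $\left(\begin{smallmatrix}x&0\\B_x&x\ot1\end{smallmatrix}\right)$ preserves the graph of every $c_t$. So does its Riesz idempotent at $1$, which is a norm limit of polynomials in it. Thus $c_te\supseteq(e\ot1)c_t+B$ with $B$ independent of $t$.

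It follows that $\xi\in D(c_t)$ and $(c_t-c_0)\xi=(e\ot1)(c_t-c_0)\xi=\xi\ot\kappa_t$ for some $\kappa_t$. Suppose that $(c_t-c_0)\psi=\psi\ot\kappa$ with $\psi\ne0$. Choose $x_1\in\mathcal R$ with $ex_1\psi=\xi$. Applying $ex_1\ot1$ gives $\kappa=\kappa_t$. So the graph of $c_0|_D$ is the intersection of the graphs of the operators $c_t-1\ot\kappa_t$. Finally, $D$ is $\mathcal R$-invariant and contains the dense subspace $\mathcal R\xi$.
\end{proof}

\begin{lem}\label{lem:bdd}
A bounded measurable $1$-cocycle $c$ is a coboundary.
\end{lem}
\begin{proof}
Let $\omega$ be a normal state. The orbit of $0$ under the affine contraction $\kappa\mapsto\pi(\omega)\kappa+(\omega\ot\id)(c)$ consists of the vectors $(\omega^{*n}\ot\id)(c)$. A weak cluster point of its Ces\`aro means is a fixed point $\kappa_\omega$ with $\|\kappa_\omega\|\le\|c\|$. The cocycle $c'=c+(U-1)(1\ot\kappa_\omega)$ satisfies $(\omega\ot\id)(c')=0$. So \eqref{eq:coc} gives $\omega^{*n}(c'^*c')=n\,\omega(c'^*c')$, and therefore $\omega(c'^*c')=0$.

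Hence, for each finite set of vectors, there is $\kappa$ with $\|\kappa\|\le\|c\|$ such that $c+(U-1)(1\ot\kappa)$ vanishes on that set. A weak cluster point of these $\kappa$ works on all of $H$.
\end{proof}

\end{document}
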